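\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{note}{Note}

\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathrm H}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title{\bf The numerical types at infinity\\ of polynomials in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In characteristic $0$, an affine plane curve isomorphic to $\A^1$ is a
coordinate line; this is the theorem of Suzuki \cite{Su} and Abhyankar and Moh
\cite{AM}. It is closely tied to a fact about pencils: if a curve $f=0$ has a
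single branch at infinity, then so do all the curves $f=t$ (\cite{Mo}). In
positive characteristic the embedding theorem is false, by the examples of
Segre and Nagata (see \cite{Na}).

Vistoli \cite{Vi} derived these theorems from a numerical statement about
arbitrary polynomials. Let $\kappa$ be an algebraically closed field of
characteristic exponent $p$, so that $p=1$ in characteristic $0$. Let
$f\in\kappa[x,y]$ be a primitive polynomial of degree $d$, with minimal normal
compactification $X\to\A^1$. Each component $E_i$ of $X\setminus\A^2$ has a
degree $e_i$ over $\A^1$ and a Cartier index $\delta_i$ in $X$. Set
\[
q=\gcd(\delta_1e_1,\dots,\delta_re_r).
\]
Vistoli's theorem says that $q$ is a power of $p$ dividing $d$. In
characteristic $0$ this means that $q=1$; he points out that this case also
follows from the work of Eisenbud and Neumann \cite{EN}.

Here we find all the relations among these integers, in every characteristic.
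Our main result (Theorem~1) is that a list of pairs $(e_i,\delta_i)$ comes from
a primitive polynomial \emph{if and only if}
\[
\gcd(\delta_1e_1,\dots,\delta_re_r)=\gcd(e_1,\dots,e_r)
\]
and this number is a power of $p$. The resolution graphs of the singular points
of $X$ can be prescribed as well. In positive characteristic the equality is a
further restriction; for example, it excludes the list $(1,p),(p,1)$. Its case
$r=1$ says that $X$ is smooth, which is announced without proof in \cite{Vi}.
To our knowledge the equality for $r>1$ is new, and so is the existence
statement, even over $\mathbf C$.

We also sharpen the relation between $q$ and $d$ (Theorem~2). When $p>1$, the
degrees in which the conclusion $q=1$ can fail are exactly $3p,4p,5p,\dots$.
For fixed $p$, the number $q$ can be as large as a constant times $d/\log d$,
even when $X\setminus\A^2$ is irreducible and \'etale over $\A^1$.

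The restrictions come from identifying $q$ with the multiplicity of the fiber
at infinity on a smooth model. This uses the unimodularity of the Picard
lattice, and needs no \'etale cohomology. The lists with $q=1$ are realized by
products of powers of coordinate polynomials. To obtain the others we replace
the $q$-th power of such a product with a primitive polynomial that
approximates it in an \'etale neighborhood of the boundary.

\section{Acknowledgments}

Several ingredients are due to others. Proposition~1 is known: over $\mathbf C$
its chains are the ``bamboos'' of L\^e and Weber \cite{LW}, and \cite{ALM}
treats them by Newton polygons in any characteristic. That
$\gcd(e_1,\dots,e_r)$ is the index of the generic fiber is a result of
Cassou-Nogu\`es and Daigle (\cite{CND}, 2.5). The substitution used for $q>1$
is modeled on the Segre--Nagata lines. Lemma~3 is a standard argument from the
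theory of genus one fibrations (\cite{Mu}; \cite{CD}, Section~2). The surface
in the proof of Theorem~2(b) is a Halphen surface of index $p$, obtained by the
blow-ups that give Okamoto's space for the first Painlev\'e equation; for first
integrals of other Painlev\'e equations in characteristic $p$ see \cite{JR}.

\section{The results}

A nonconstant $f\in\kappa[x,y]$ is \emph{primitive} if it cannot be written as
$Q(h)$, with $h\in\kappa[x,y]$ and $Q$ a polynomial of degree greater than $1$.
By Bertini's theorem (\cite{Sc}, Chapter~3, \S3) this holds if and only if the
general fiber of $f$ is integral, and also if and only if $\kappa(f)$ is
algebraically closed in $\kappa(x,y)$.

Let $f$ be primitive of degree $d$, and let $L\subset\PP^2$ be the line at
infinity. The minimal normal compactification $X$ is the normalization of the
closure of the graph of $f$ in $\PP^2\times\A^1$. Let $E_1,\dots,E_r$ be the
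components of $X\setminus\A^2$, let $e_i$ be the degree of $E_i\to\A^1$, and
let $\delta_i$ be the least positive integer for which $\delta_iE_i$ is
Cartier.

The $E_i$ correspond to the places $v_i$ of the function field
$\kappa(x,y)/\kappa(f)$ at which $x$ or $y$ has a pole, and $e_i$ is the degree
of $v_i$. Intersecting the generic fiber with $L$ gives
\begin{equation}\label{bezout}
d=\sum_{i=1}^r e_im_i,\qquad\text{where } m_i=\max\{-v_i(x),-v_i(y)\}>0 .
\end{equation}

\begin{proposition}
The $E_i$ are pairwise disjoint, and each contains at most one singular point
of $X$. The minimal resolution of such a point is a chain of smooth rational
curves $B_1,\dots,B_l$, which the proper transform of $E_i$ meets once,
transversally, on $B_1$. If $b_j=-B_j^2$, then
\[
b_1-\cfrac{1}{b_2-\cfrac{1}{\ddots-\cfrac{1}{b_l}}}=\frac{\delta_i}{c_i}
\]
for an integer $c_i$ prime to $\delta_i$, with $0<c_i<\delta_i$.
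\end{proposition}

If $X$ is smooth along $E_i$, then $\delta_i=1$ and we set $c_i=0$. We call
$(e_i,\delta_i,c_i)$ the \emph{type} of $E_i$.

\begin{theorem}
Let $r\ge1$, and for $i=1,\dots,r$ let $e_i,\delta_i,c_i$ be integers with
$e_i\ge1$, $0\le c_i<\delta_i$ and $\gcd(c_i,\delta_i)=1$. The following are
equivalent.
\begin{enumerate}
\item[\rm(i)] There is a primitive polynomial over $\kappa$ with exactly $r$
components at infinity, of types $(e_i,\delta_i,c_i)$.
\item[\rm(ii)] The numbers $\gcd(\delta_1e_1,\dots,\delta_re_r)$ and
$\gcd(e_1,\dots,e_r)$ are equal, and their common value $q$ is a power of $p$.
\end{enumerate}
\end{theorem}

The value $q=1$ is allowed, and it is the only one in characteristic $0$.

\begin{corollary}
For every primitive polynomial, in any characteristic,
$\gcd(\delta_1,\dots,\delta_r)=1$. In particular $X$ is smooth when $r=1$.
\end{corollary}

Indeed, $\gcd(\delta_i)\cdot\gcd(e_i)$ divides $\gcd(\delta_ie_i)$. Next we
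compare $q$ with the degree.

\begin{theorem}
Assume that $p>1$.
\begin{enumerate}
\item[\rm(a)] For a primitive polynomial of degree $d$, the integer $d/q$ is at
least $3$ if $q>1$, and at least $4$ if $q>p$.
\item[\rm(b)] For every $n\ge3$ there is a primitive polynomial of degree $np$
with $q=p$.
\item[\rm(c)] For every $a\ge1$ there is a primitive polynomial with $q=p^a$
and $d=(pa+1)q$, such that $r=1$ and $E_1\to\A^1$ is \'etale.
\end{enumerate}
\end{theorem}

Parts (a) and (b) give the exact range of degrees in which the characteristic
$0$ theorem survives.

\begin{corollary}
Assume that $p>1$. Then $\gcd(\delta_1e_1,\dots,\delta_re_r)=1$ for all
primitive polynomials of degree $d$ if and only if $d$ is prime to $p$, or
$d=p$, or $d=2p$.
\end{corollary}

In the proofs, $S$ denotes a surface obtained from $\PP^2$ by successively
blowing up points over $L$. The boundary $S\setminus\A^2$ is a tree of smooth
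rational curves with normal crossings. Its components form a basis of $\Pic S$,
the intersection form on $\Pic S$ is unimodular, and
$\HH^1(S,\OO)=\HH^2(S,\OO)=0$.

\begin{proof}[Proof of Proposition 1]
Construct $S$ by blowing up points of indeterminacy of $f$ until $f$ becomes a
morphism $S\to\PP^1$. Its fiber $F$ over $\infty$ is connected, because $f$ is
primitive. At each stage call a boundary curve \emph{polar} if $f$ has a pole
along it. Each center lies on a polar curve, and on at most one other boundary
curve.

We claim that at each stage every connected component of the union of the
nonpolar boundary curves is a chain; that it meets the polar curves in a single
point, lying on an end curve of the chain; and that its other curves have
self-intersection at most $-2$. There are three kinds of center. If the center
lies on only one boundary curve, the new curve is polar or starts a new chain.
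If it lies on two polar curves, the new curve separates them in the boundary
tree of $S$, so it is polar, as $F$ is connected. If it is the point where a
chain is attached, the new curve is polar or becomes the new end of that chain.
The old end was an exceptional curve, so it now has self-intersection at most
$-2$. This proves the claim.

On $S$, a nonpolar curve dominates $\PP^1$ if and only if it meets $F$. So each
chain has the form $\widetilde E_i,B_1,\dots,B_l$, with $l\ge0$, where
$\widetilde E_i$ dominates $\PP^1$ and the $B_j$ lie in a fiber. The proper
birational morphism $S\setminus F\to X$ contracts exactly the curves that are
contracted in both $\PP^2$ and $\A^1$. These are the $B_j$ of the various
chains.

It remains to compute $\delta_i$. The singularities of $X$ are rational, as $X$
is normal and maps birationally to $\PP^2$ (\cite{Li}, Proposition~1.2). Hence
a line bundle of degree $0$ on all the $B_j$ is trivial over a neighborhood of
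the singular point (\cite{Li}, Theorem~12.1). So $z_0E_i$ is Cartier if and
only if some integral divisor $z_0\widetilde E_i+\sum z_jB_j$ is orthogonal to
$B_1,\dots,B_l$. This says that $z_{j-1}=b_jz_j-z_{j+1}$ for $1\le j\le l$,
with $z_{l+1}=0$. We can choose $z_l$ freely, and then $z_0$ is $z_l$ times the
numerator of the continued fraction.
\end{proof}

For Theorem~1 we need two lemmas. For a projective curve $Z$, let $\Pic^0Z$ be
the group of line bundles of degree $0$ on every component.

\begin{lemma}
Let $Z>0$ be a divisor on $S$ with connected support contained in the boundary.
Then $\Pic^0Z$ has no nontrivial element of finite order prime to $p$.
\end{lemma}

\begin{proof}
The curve $Z_{\rm red}$ is a tree of smooth rational curves, so
$\Pic^0Z_{\rm red}=0$ and its global units are constant. Hence
$\Pic^0Z=\HH^1(Z,1+\mathcal N)$, where $\mathcal N$ is the nilradical. Raising
to a power prime to $p$ is an automorphism of the sheaf $1+\mathcal N$.
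\end{proof}

\begin{lemma}
Let $f$ be primitive, let $Y$ be a normal integral surface, and let
$Z\subset Y$ be a closed curve. Let $Y\to\PP^2$ be a morphism that sends $Z$
into $L$ and restricts to an open embedding of $Y\setminus Z$ in $\A^2$.
Suppose that $f$ extends to a regular function on $Y$, and that the resulting
map $Z\to\A^1$ is finite. Then $Y$ is an open subscheme of $X$, and the
components of $Z$ are among the $E_i$.
\end{lemma}

\begin{proof}
The morphism $Y\to\PP^2\times\A^1$ is quasi-finite, and birational onto the
closure of the graph. It lifts to $X$, and the lifting is an open embedding by
Zariski's main theorem. Finally $Z$ is closed in $X$, being finite over $\A^1$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
\emph{Necessity.} Take $S$ and $F$ as in the proof of Proposition~1. Let $\mu$
be the greatest common divisor of the multiplicities of $F$, and write
$F=\mu G$. Since $e_i=F\cdot\widetilde E_i$, we have
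\[
\mu\mid\gcd(e_i)\mid\gcd(\delta_ie_i).
\]
Let $A$ be a component of $F$. By unimodularity there is a divisor $A^*$,
supported on the boundary, with $A^*\cdot A=1$ and orthogonal to all the other
boundary curves. In particular it is orthogonal to the curves $B_j$ of every
chain. By the last step in the proof of Proposition~1, the coefficient $t_i$ of
$\widetilde E_i$ in $A^*$ is then divisible by $\delta_i$. The multiplicity of
$A$ in $F$ equals
\[
A^*\cdot F=\sum_i t_ie_i,
\]
so it is divisible by $\gcd(\delta_ie_i)$. Hence
$\mu=\gcd(e_i)=\gcd(\delta_ie_i)=q$. Note that $q$ divides $d$, which is the
multiplicity in $F$ of the proper transform of $L$.

Because $f$ is primitive, every regular function on $S\setminus F$ is a
polynomial in $f$, and its polar divisor is an integral multiple of $F$. Thus
\begin{equation}\label{nosections}
h^0(S,\OO(jG))=1\qquad\text{for }0\le j<q .
\end{equation}
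Write $q=q'q''$, with $q'$ a power of $p$ and $q''$ prime to $p$, and put
$Z=q'G$. The bundle $\OO_Z(Z)$ is in $\Pic^0Z$, and its $q''$-th power
$\OO_Z(F)$ is trivial. By Lemma~1 it is trivial itself. Since
$\HH^1(S,\OO)=0$, we get $h^0(S,\OO(Z))\ge2$. So $q'=q$ by \eqref{nosections}.

\medskip
\emph{Sufficiency when $q=1$.} If $r=1$ the type is $(1,1,0)$, and we take
$f=y$. Let $r\ge2$. Choose integers $k_i\ge2$ with
$c_ik_i\equiv-1\pmod{\delta_i}$, and set
\[
n_i=e_ik_i,\qquad d=\sum_i\delta_ie_in_i .
\]
Adding $\delta_i$ to $k_i$ adds $(\delta_ie_i)^2$ to $d$. These squares have
greatest common divisor $1$, so we may also assume that
$d\equiv1\pmod{\delta_1\cdots\delta_r}$. Choose distinct
$\lambda_1,\dots,\lambda_r\in\kappa$, and define
\[
\ell_i=y-\lambda_ix,\qquad g_i=\ell_i^{\,n_i}-x,\qquad
f=\prod_{i=1}^r g_i^{\,\delta_ie_i}.
\]
Then $f$ has degree $d$. The curves $g_i=0$ are integral, and no two of them
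meet on $L$, so any two meet in $\A^2$. Hence $f^{-1}(0)$ is connected. If
$f=Q(h)$, it follows that $Q$ has only one root, so $\deg Q$ divides every
$\delta_ie_i$. Thus $f$ is primitive.

Fix $i$, and put $s=1/\ell_i$ and $g=g_i$. The open set $\ell_i\ne0$ of $\A^2$
is $\Spec\kappa[s^{\pm1},g]$, and
\[
s^{n_i}x=1-gs^{n_i},\qquad
s^{n_i}\ell_j=s^{n_i-1}+(\lambda_i-\lambda_j)(1-gs^{n_i}).
\]
For $j\ne i$ it follows that $s^{n_in_j}g_j$ lies in $\kappa[s,g]$ and is
congruent to $(\lambda_i-\lambda_j)^{n_j}$ modulo $s$. Therefore
\[
f=\varepsilon\cdot\bigl(g^{\delta_i}s^{-M}\bigr)^{e_i},\qquad
M=k_i(d-\delta_ie_in_i)>0,
\]
where $\varepsilon\in\kappa[s,g]$ is congruent to a nonzero constant modulo
$s$. By our choices $c_iM\equiv-1\pmod{\delta_i}$; in particular $M$ is prime
to $\delta_i$.

Let $Y$ be the affine toric surface of the cone spanned by $(\delta_i,M)$ and
$(0,1)$. Its ring is spanned by the monomials $s^\alpha g^\beta$ with
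$\beta\ge0$ and $\delta_i\alpha+M\beta\ge0$. The function $s$ vanishes, to
order $\delta_i$, exactly along the curve
$Z=\Spec\kappa[g^{\delta_i}s^{-M}]$, and
$Y\setminus Z=\Spec\kappa[s^{\pm1},g]$. The map
$[s^{n_i}x:s^{n_i}y:s^{n_i}]$ is a morphism $Y\to\PP^2$ sending $Z$ to
$[1:\lambda_i:0]$. The function $f$ is regular on $Y$, and restricts to a
polynomial of degree $e_i$ on $Z$. By Lemma~2, $Z$ is a component at infinity
of $X$, with degree $e_i$ and $m_i=\delta_in_i$.

If $\delta_i=1$, then $Y$ is smooth. Otherwise let
$\omega_0=(\delta_i,M),\omega_1,\dots,\omega_{l+1}=(0,1)$ generate the rays of
its minimal resolution. Then $\omega_{j-1}+\omega_{j+1}=b_j\omega_j$, which
gives $\omega_{l+1}=\delta\omega_1-c\,\omega_0$, where $\delta/c$ is the
continued fraction of Proposition~1 in lowest terms. Taking the determinant
with $\omega_0$ gives $\delta=\delta_i$. The second coordinate then gives
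$cM\equiv-1\pmod{\delta_i}$, so $c=c_i$.

We have found $r$ components of the required types, lying over distinct points
of $L$. They satisfy $\sum e_im_i=d$, so by \eqref{bezout} there are no others.

\medskip
\emph{Sufficiency when $q>1$.} By (ii) and the previous case there is a
primitive polynomial $h=\sum h_{jk}x^jy^k$ whose types are
$(e_i/q,\delta_i,c_i)$. Let $n$ be its degree, $X_h$ its compactification, and
$m_i$ the integers of \eqref{bezout} for $h$. Since $h$ is not a $p$-th power,
after a general linear change of coordinates we have $h_{0n}\ne0$ and
$\partial h/\partial x\ne0$. In new variables $z,w$ define
\[
f(z,w)=\sum h_{jk}^q\,z^j\,\bigl(w^q-z^{qn+1}\bigr)^{qk}.
\]
This polynomial has degree $qn(qn+1)$.

It is the composite of the primitive polynomial $\sum h_{jk}^qx^jy^k$ with the
map $(z,w)\mapsto\bigl(z,(w^q-z^{qn+1})^q\bigr)$, which is a homeomorphism. So
its general fiber is irreducible. Moreover $\partial f/\partial z\ne0$. If
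$f=Q(f_1)$, then $Q'\ne0$, so $Q-t$ has $\deg Q$ distinct roots for general
$t$; hence $\deg Q=1$. Thus $f$ is primitive.

Let $V\subset X_h$ be the inverse image of the chart of $\PP^2$ with
coordinates $\sigma=1/x$ and $\eta=y/x$. As $h_{0n}\neq0$, it contains the
whole boundary of $X_h$, which is the zero set of $\sigma$. Define
$Y\subset V\times\Spec\kappa[\tau^{\pm1}]$ by the equation
\begin{equation}\label{etale}
\tau^{qn}(1-\tau)=\eta\,\sigma^{q^2n+q-1}.
\end{equation}
The derivative of the left side is the unit $-\tau^{qn}$, so $Y\to V$ is
\'etale, and $Y$ is normal. On the zero set $Z\subset Y$ of $\sigma$ we have
$\tau=1$, so $Z$ maps isomorphically onto the boundary of $X_h$.

On the dense open set $Y\setminus Z$, equation \eqref{etale} reads
$y=x^{q^2n+q}\tau^{qn}(1-\tau)$. So $Y\setminus Z$ is the torus with
coordinates $x,\tau$, and $Y$ is integral. Put
\[
z=x^q\tau,\qquad w=x^{qn+1}\tau^n .
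\]
The matrix of exponents has determinant $-1$, so this identifies
$Y\setminus Z$ with the open set $zw\ne0$ of the $(z,w)$-plane. The functions
\[
1/w=\sigma^{qn+1}\tau^{-n},\qquad z/w=\sigma^{qn+1-q}\tau^{1-n}
\]
are regular on $Y$. Hence the identification extends to a morphism $Y\to\PP^2$
that sends $Z$ into the line at infinity. Furthermore $w^q-z^{qn+1}=y$, and so
\[
f-h^q=\sum h_{jk}^q\,\sigma^{-q(j+k)}\eta^{qk}\,(\tau^j-1).
\]
Here $j+k\le n$, while $\tau-1$ is divisible by $\sigma^{qn+1}$, by
\eqref{etale}. So $f$ is regular on $Y$, and agrees with $h^q$ on $Z$.

By Lemma~2, $Y$ is open in the compactification of $f$, and the $r$ components
of $Z$ are components at infinity. Their degrees are $q\cdot(e_i/q)=e_i$.
Minimal resolutions commute with \'etale base change, so their types are
$(e_i,\delta_i,c_i)$. Along the $i$-th one, $z/w$ is regular and $w$ has a pole
of order $(qn+1)m_i$. Since
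\[
\sum_i e_i(qn+1)m_i=q(qn+1)n=\deg f,
\]
formula \eqref{bezout} shows that there are no other components.
\end{proof}

From now on $p>1$.

\begin{lemma}
Let $G>0$ be a divisor on $S$ with connected support contained in the boundary.
Suppose that its multiplicities have greatest common divisor $1$, and that $G$
is orthogonal to each of its components. Then $h^0(\OO_G)=1$. If moreover
$\chi(\OO_G)=0$, there is a morphism $S\to\PP^1$ whose fiber over $\infty$ is
$G$ or $pG$.
\end{lemma}

\begin{proof}
We first show that a nonzero section $s$ of a bundle $\mathcal L\in\Pic^0G$
vanishes nowhere. Let $A$ be the largest divisor with $0\le A\le G$ on which
$s$ vanishes, and put $B=G-A>0$. Then $s$ gives a section of
$\mathcal L(-A)|_B$ that is nonzero on every component of $B_{\rm red}$. Hence
$A^2=-A\cdot B\ge0$. By Zariski's lemma, a divisor supported on $G$ with
nonnegative square is a rational multiple of $G$; so $A=0$. Thus $s$ is nonzero
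on every component, and it has no zeros because the degrees are $0$. It follows
that $h^0(\OO_G)=1$, and that the nontrivial elements of $\Pic^0G$ have no
sections.

Now let $\chi(\OO_G)=0$. Then $\Pic^0G$ is a smooth connected algebraic group
of dimension $h^1(\OO_G)=1$ (\cite{BLR}, 8.4 and 9.2). By Lemma~1 it is the
additive group, so the order $\nu$ of $\OO_G(G)$ is $1$ or $p$. For $0<j<\nu$
the bundle $\OO_G(jG)$ has $h^0=\chi=0$, and hence $h^1=0$. By induction
$\HH^1(S,\OO(jG))=0$ for $0\le j<\nu$. So a nowhere vanishing section of
$\OO_G(\nu G)$ lifts to $S$. Together with the canonical section of
$\OO(\nu G)$, it defines the required morphism.
\end{proof}

\begin{proof}[Proof of Theorem 2(a)]
Write $F=qG$ as in the proof of Theorem~1, and put $n=d/q$. The proper
transform of $L$ has multiplicity $n$ in $G$. By Serre duality,
\[
h^1(\OO_G)=h^2(S,\OO(-G))=h^0(S,\OO(K_S+G))\le h^0(\PP^2,\OO(n-3)).
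\]
So $h^1(\OO_G)=0$ if $n\le2$, and $h^1(\OO_G)\le1$ if $n=3$. If
$h^1(\OO_G)=0$, then $\chi(\OO_G(G))=\chi(\OO_G)=1$. Hence
$h^0(S,\OO(G))\ge2$, and $q=1$ by \eqref{nosections}. If $h^1(\OO_G)=1$, then
Lemma~3 and \eqref{nosections} give $q\le p$.
\end{proof}

\begin{proof}[Proof of Theorem 2(b)]
The cubic $y^2=x^3$ is smooth at $[0:1:0]$, where it meets $L$ with
multiplicity $3$. Blow up this point and the next seven infinitely near points
of the cubic, obtaining curves $D_1,\dots,D_8$. Then blow up a general point of
$D_8$, obtaining $D_9$. On the resulting surface $S$, the proper transforms of
$L,D_1,\dots,D_8$ have self-intersection $-2$, and they are orthogonal to
\[
G=3L+2D_1+4D_2+6D_3+5D_4+4D_5+3D_6+2D_7+D_8 .
\]
So $G^2=K_S\cdot G=0$, and $\chi(\OO_G)=0$.

Let $v$ be the order along $D_9$. It takes the values $1$ and $8$ on the local
coordinates $x/y$ and $(y^2-x^3)/y^3$ at $[0:1:0]$. Therefore
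\[
v(x)=-2,\qquad v(y)=-3,\qquad v(y^2-x^3)=-1 .
\]
A section of $\OO(G)$ is a polynomial of degree at most $3$ with no pole along
$D_9$. But the elements of the basis
\[
1,\quad y^2-x^3,\quad x,\quad y,\quad x^2,\quad xy,\quad x^3,\quad x^2y,\quad
xy^2,\quad y^3
\]
have poles of the distinct orders $0,1,\dots,9$. So such a section is constant.
By Lemma~3 there is a morphism $f\colon S\to\PP^1$ with polar divisor $pG$. It
restricts to a polynomial on $\A^2$. This is primitive: if $f=Q(h)$ with
$\deg Q>1$, the polar divisor of $h$ would be $G$. Its only place at infinity
is $v$, of degree $pG\cdot D_9=p$. So $q=p$.

For any primitive polynomial, $q=\gcd(e_i)$ is the greatest common divisor of
the degrees of all the places of $\kappa(x,y)/\kappa(f)$, because the boundary
curves generate the Picard group. So $q$ and primitivity are preserved if we
regard $f$ as a polynomial in two other generators of the same field. By
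\eqref{bezout}, $f$ has degree $3jp$ in the coordinates $(x-y^j,y)$, for
$j\ge1$, and degree $2jp$ in the coordinates $(x,y-x^j)$, for $j\ge2$. It
remains to treat the integers $n\ge5$ prime to $6$.

Suppose that $p$ is odd. Put $x=u^2$ and $w=y-u^3$, and regard $f$ as an
element of $\kappa[u,w]$. Since $x^3/y^2$ has residue $1$ at $v$, this place
splits into two places $v_+$ and $v_-$ of degree $p$, at which $u^3/y$ has
residue $1$ and $-1$. They are the only poles of $u$ and $w$, and from
$w(y+u^3)=y^2-x^3$ we get
\[
v_\pm(u)=-1,\qquad v_-(w)=-3,\qquad v_+(w)=2 .
\]
The algebraic closure of $\kappa(f)$ in $\kappa(u,w)$ has degree at most $2$
over $\kappa(f)$, and it embeds in a residue field of odd degree $p$. So $f$ is
still primitive, with $q=p$. In the coordinates $(u-w^j,w)$, for $j\ge1$, its
degree is $(3j+1)p$. This covers $n\equiv1\pmod 6$.

Next take $x'=u/w^j$ and $y'=w^{j+1}/u$, with $j\ge0$. Then $w=x'y'$ and
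$u=x'w^j$, so $f\in\kappa[x',y']$. On the generic fiber, the divisor $U$ of
zeros of $u$ has degree $2p$, and the divisor of zeros of $w$ is $2v_++W$, with
$\deg W=p$. The divisors $U$ and $W$ are disjoint, because the generic fiber
does not pass through the point $u=w=0$. Adding the contributions of $v_-$,
$v_+$, $U$ and $W$ to \eqref{bezout}, we find the degree
\[
(3j+2)p+(2j+1)p+2p+jp=(6j+5)p .
\]

Finally, let $p=2$, and let $n\ge3$ be odd. Take the Segre--Nagata polynomial
$f=x+z^2$, where $z=y^2+x^n$; it has degree $2n$. We have $x=f+z^2$ and
$y^2=z+(f+z^2)^n$. So $\kappa(x,y)$ has degree at most $2$ over $\kappa(f,z)$,
and the poles of $x$ and $y$ lie over $z=\infty$. There the square of
$(y+z^n)/z^{n-1}$ has residue $f$. Hence there is a single place at infinity,
with residue field $\kappa(\sqrt f)$. The algebraic closure of $\kappa(f)$ in
$\kappa(x,y)$ embeds in this field, and $f$ is not a square. So $f$ is
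primitive, with $q=2$.
\end{proof}

\begin{proof}[Proof of Theorem 2(c)]
Put $n=pa+1$. Let $\m^j\subset\kappa(x)$ be the space of rational functions of
degree at most $-j$. Then $\kappa(x)=\kappa[x]\oplus\m$, and we write
$\beta=[\beta]+\{\beta\}$ for the corresponding decomposition.

Choose $\phi\in\kappa[x]$ of degree $a$ with distinct roots, and
$\psi\in\kappa[x]$ of degree less than $a$ whose values at these roots are
linearly independent over $\mathbf F_p$. For $\epsilon\in\kappa$ set
\[
\alpha=\phi^{p-1}+\epsilon\psi/\phi,\qquad T_\epsilon(\beta)=\{\alpha\beta^p\}.
\]
As $\deg\alpha=(p-1)a$, the map $T_\epsilon$ induces a $p$-linear endomorphism
of $\m/\m^{a+1}$. Each class in this space has a unique representative
$\xi/\phi$, with $\xi$ a polynomial of degree less than $a$. Take as
coordinates the values of $\xi$ at the roots of $\phi$. Then $T_0$ raises each
coordinate to the $p$-th power. By Moore's determinant, the vectors
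$T_0^j(\psi/\phi)$ with $0\le j<a$ form a basis, and so do those with
$1\le j\le a$. The same is true for $T_\epsilon$, for general $\epsilon\ne0$.

Fix such an $\epsilon$, and put $\beta_0=\epsilon\psi/\phi$ and
$\beta_{j+1}=T_\epsilon(\beta_j)$. Then $\beta_0,\dots,\beta_{a-1}$ are
linearly independent modulo $\m^{a+1}$, and there are $\lambda_j\in\kappa$ with
\[
\sum_{j=0}^a\lambda_j\beta_j\in\m^{a+1},\qquad \lambda_0\ne0,\quad\lambda_a=1 .
\]
Define polynomials
\[
h_0=y^p-\phi^{p-1}y-x^n,\qquad
h_{j+1}=h_j^p-[\alpha\beta_j^p]\,y-[x^n\beta_j^p],\qquad
f=\sum_{j=0}^a\lambda_jh_j .
\]
Then $\deg h_j=np^j$, so $\deg f=np^a$. Set $u=y^p-\alpha y-x^n$. Using
$y^p=u+\alpha y+x^n$, we get by induction
\begin{equation}\label{expansion}
h_j-u^{p^j}-\beta_jy\ \in\ \m+\sum_{k<j}\m\,u^{p^k}.
\end{equation}

Consider the place $x=\infty$ of $\kappa(u)(x)$ over $\kappa(u)$. We have
$\deg\alpha<(p-1)n/p$ and $p\nmid n$, so the equation $y^p-\alpha y=x^n+u$
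shows that it is totally ramified in $\kappa(x,y)$. Its extension $v$ has
residue field $\kappa(u)$, with $v(x)=-p$ and $v(y)=-n$. For
$\beta\in\kappa(x)$, each of the conditions $v(\beta y)\ge0$ and
$v(\beta y)>0$ is equivalent to $\beta\in\m^{a+1}$. So by \eqref{expansion} we
have $v(f)=0$, and the residue of $f$ is
\[
P(u)=\sum_{j=0}^a\lambda_ju^{p^j}.
\]
Thus $v$ is a place of $\kappa(x,y)/\kappa(f)$, of degree $p^a$.

To prove that $f$ is primitive, suppose that $f=Q(h)$ with $\deg Q>1$. The
polynomial $f(x,y)-f(x,0)$ is additive in $y$. So over an algebraic closure of
$\kappa(x)$, the polynomial $f(x,y)-f(x,y')$ is a product of factors of the
form $y-y'-\omega$. Its divisor $h(x,y)-h(x,y')$ is then also a polynomial in
$y-y'$, which means that $h(x,y)-h(x,0)$ is additive in $y$. Now
$\deg_yh<p^{a+1}$, and $h_j(x,y)-h_j(x,0)$ is additive and monic in $y$, of
degree $p^{j+1}$. Hence
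\[
h=\mu+\mu'y+\sum_{j<a}\mu_jh_j,\qquad \mu,\mu',\mu_j\in\kappa[x].
\]
By \eqref{expansion} this becomes
$h=\theta+\theta'y+\sum_{j<a}\theta_ju^{p^j}$, with coefficients in
$\kappa(x)$ satisfying
\[
\theta'=\mu'+\sum_{j<a}\mu_j\beta_j,\qquad
\theta_j\in\mu_j+\sum_{j<k<a}\mu_k\m .
\]
The value $v(h)$ is the least of the values of these terms, because $v(y)$ is
prime to $p$ and the residue of $u$ is transcendental over $\kappa$. But
$v(h)\ge0$, since $v(f)=0$. So $\deg\theta_j\le0$ for all $j$, and by
descending induction the $\mu_j$ are constants. Also $\theta'\in\m^{a+1}$. This
forces $\mu'=0$, and then $\mu_j=0$ for all $j$, by the independence of the
$\beta_j$. Thus $h\in\kappa[x]$, which is absurd.

So $f$ is primitive. The place $v$ contributes $p^an=\deg f$ to
\eqref{bezout}, so $r=1$ and $q=e_1=p^a$. By Corollary~1 no curve is contracted
by $S\setminus F\to X$, so $E_1$ is smooth. It is finite over $\A^1$ with
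function field $\kappa(u)$, so $E_1=\Spec\kappa[u]$, mapping to $\A^1$ by $P$.
This map is \'etale, because $P'=\lambda_0\ne0$.
\end{proof}

\begin{note}
Theorem~2 determines all the possible degrees when $q=p$. It does not do so for
$q=p^a$ with $a\ge2$. There it shows that the least value of $d/q$ lies between
$4$ and $pa+1$, and we do not know whether this value tends to infinity
with $a$.
\end{note}

\end{document}
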